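\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{Finite $F$-representation type of diagonal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in odd characteristic no smooth Fermat hypersurface of degree at least three and positive dimension has a coordinate ring of finite $F$-representation type. The same holds for the anticanonical ring of every del Pezzo surface of degree at most four. More generally, apart from seven exponent vectors and under an explicit condition on the characteristic, a diagonal hypersurface singularity of dimension at least two has finite $F$-representation type exactly when it is of type ADE. The proof uses Meng's tensor decomposition of the Green ring of $\ZZ/p^e\ZZ$ to choose a Jordan block one $p$-adic digit at a time.
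\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Finite $F$-representation type}
Throughout, $k$ is an algebraically closed field of odd characteristic $p$, and $q=p^e$. We write $F^e_*M$ for a module $M$ viewed through the $e$-th Frobenius map.

\begin{definition}[\cite{SVdB}]
A complete local $k$-algebra $R$ with residue field $k$ has \emph{finite $F$-representation type} (FFRT) if, up to isomorphism, only finitely many indecomposable modules are direct summands of the modules $F^e_*R$, $e\geq 1$.
\end{definition}

For a positively graded ring we apply the definition to the completion. The property has strong consequences. It makes the Hilbert--Kunz multiplicity rational \cite{Yao}, and for a strongly $F$-regular graded ring it makes the ring of differential operators simple \cite{SVdB}. It is hard to decide, since it concerns all powers of Frobenius at once.

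\subsection{The question for diagonal hypersurfaces}
Let $\mathbf a=(a_1,\ldots,a_n)$, where $a_1\geq\cdots\geq a_n\geq 2$ are prime to $p$, and put
$$R_{\mathbf a}=k[[x_1,\ldots,x_n]]/(x_1^{a_1}+\cdots+x_n^{a_n}).$$
We call $\mathbf a$ \emph{simple} if it is one of
$$(a,2,\ldots,2),\qquad(3,3,2,\ldots,2),\qquad(4,3,2,\ldots,2),\qquad(5,3,2,\ldots,2).$$
These give the singularities $A_{a-1},D_4,E_6,E_8$. They have finitely many indecomposable maximal Cohen--Macaulay modules \cite{Kn,GK}, and hence have FFRT.

\begin{question}\label{question}
For $n\geq 3$, which $R_{\mathbf a}$ have FFRT? In particular, does the cone over a cubic surface, or over a Fermat hypersurface of degree at least three that is Fano, have FFRT?
\end{question}

The closest earlier results are the following.
\begin{enumerate}
\item Cones over curves of positive genus do not have FFRT \cite{SVdB}. Brenner asked about $x^2+y^3+z^7$. Shibuta \cite{Sh} proved FFRT when $p$ divides an exponent. Hara and Ohkawa \cite{HO} disproved it for the other primes, and their theorem answers the question for $n=3$.
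\item Mallory \cite{Ma1} excluded FFRT for large classes of varieties that are not Fano, by showing that their coordinate rings have no differential operators of negative degree.
\item Del Pezzo surfaces of degree at least six are toric, so they have FFRT. Degree five was studied by Hara \cite{Ha} and settled positively by Mallory \cite{Ma2}.
\item Some strongly $F$-regular rings fail FFRT \cite{SS,TT}. Further examples come from equations $uv+f$ \cite{AK} and from irrational Hilbert--Kunz multiplicities, as in \cite{Tr}.
\end{enumerate}
When $\sum 1/a_i>1$ and $p$ is large, $R_{\mathbf a}$ is strongly $F$-regular, so it does have operators of negative degree. Its Hilbert--Kunz multiplicity is rational \cite{HM}. Thus neither obstruction applies to it. To our knowledge, both cases singled out in Question \ref{question} have remained open.

\subsection{Results}
Let $\mathcal X$ be the following set of seven vectors:
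\begin{gather*}
(3,3,3,2),\quad(4,3,3,2),\quad(5,3,3,2),\quad(4,3,3,3),\quad(5,3,3,3),\\
(3,3,3,3,2),\quad(5,3,3,3,2).
\end{gather*}

\begin{theorem}[See Section \ref{sec:main}]\label{main}
Let $n\geq 3$ and $\mathbf a\notin\mathcal X$. If $n\geq 4$ and $a_3,\ldots,a_n$ are odd and pairwise coprime, assume also that $p>a_3a_4$. Then $R_{\mathbf a}$ has FFRT if and only if $\mathbf a$ is simple.
\end{theorem}

Equal exponents satisfy both hypotheses, so the Fermat case is settled in every dimension and every odd characteristic.

\begin{corollary}
For $n\geq 3$, $a\geq 2$ and $p\nmid a$, the ring $k[[x_1,\ldots,x_n]]/(x_1^a+\cdots+x_n^a)$ has FFRT if and only if $a=2$.
\end{corollary}

The Fermat cubic surface needs its own argument, which applies more widely.

\begin{theorem}[See Theorem \ref{dP}]
The anticanonical ring of a smooth del Pezzo surface of degree at most four does not have FFRT. In particular, no cone over a smooth cubic surface has FFRT.
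\end{theorem}

We do not decide the seven vectors in $\mathcal X$, the primes excluded in Theorem \ref{main}, or characteristic two.

The proof of Theorem \ref{main} runs as follows. Write the equation as $f+g$, with $f=x_1^{a_1}+x_2^{a_2}$ and $S=k[[x_1,x_2]]$. Reduce $F^e_*R_{\mathbf a}$ modulo an ideal $J$ in the remaining variables. The result is a direct sum of modules $F^e_*(S/f^l)$, where $l$ runs over the sizes of the Jordan blocks of $g$ modulo $J^{[q]}$. One suitable block is enough to exclude FFRT, and suitability can be read from the digits of $l$.

\begin{theorem}[See Proposition \ref{noneg}]
Suppose that all $e$ base $p$ digits of $l<q$ lie in $[\beta,p-1-\beta]$, where $\beta\geq(p-1)(1/a_1+1/a_2)$. Then no nonzero homogeneous $k[x_1^q,x_2^q]$-linear operator of negative degree on $k[x_1,x_2]$ preserves the ideal $(f^l)$.
\end{theorem}

To find such a block we use the key idea of Meng \cite{Meng}. Building on \cite{HM,MT}, he identified the Green ring of $\ZZ/p^e\ZZ$ with a tensor power of the Green ring of $\ZZ/p\ZZ$, one factor for each digit, and used this to compute Hilbert--Kunz functions of quadrics. Here it lets us choose the digits of $l$ independently (Theorem \ref{blocks}).

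Several other ideas are borrowed. For $g=uv$, the appearance of the modules $F^e_*(S/f^l)$ is due to Alhazmy and Katzman \cite{AK}. The link between FFRT and operators of negative degree comes from \cite{TT,Ma1}. Excluding such operators through their symbols goes back to \cite{BGG}, and the orbifold point of view is that of \cite{HO}. Conic bundles were used in \cite{HLS} to control symmetric tensors on del Pezzo surfaces in characteristic zero.

\subsection{Outline of the paper}
Section \ref{sec:green} produces the Jordan blocks, and Section \ref{sec:sum} relates them to Frobenius summands. Section \ref{sec:op} contains the estimates for differential operators. We treat del Pezzo surfaces in Section \ref{sec:dP} and prove Theorem \ref{main} in Section \ref{sec:main}.

\section{Jordan blocks in the Green ring}\label{sec:green}
We put $r=(p-1)/2$.

\subsection{$k$-objects and the tensor decomposition}
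Following \cite{HM}, a \emph{$k$-object} is a finite-dimensional vector space with a nilpotent operator $T$. On a tensor product the operator is $T\otimes 1+1\otimes T$. Let $\delta_i$ be the class of $k[T]/(T^i)$, with $\delta_0=0$. The classes $\delta_1,\ldots,\delta_q$ form a $\ZZ$-basis of a ring $\Gamma_e$, which is the Green ring of $\ZZ/q\ZZ$. A second basis is
$$\lambda_m=(-1)^m(\delta_{m+1}-\delta_m),\qquad 0\leq m<q.$$
We use two known facts about it.

\begin{proposition}[{\cite[Theorem 2.5]{HM}}]\label{fusion}
If $0\leq i\leq j<p$, then $\lambda_i\lambda_j$ is the sum of the $\lambda_s$ with $j-i\leq s\leq\min\{i+j,\,2p-2-i-j\}$.
\end{proposition}

\begin{theorem}[{\cite[Proposition 2.7 and Theorem 2.8]{Meng}}]\label{tensor}
There is a ring isomorphism $\Gamma_e\to\Gamma_1^{\otimes e}$ that maps the basis $\{\lambda_m\}$ bijectively onto the tensor product basis. If $m=\sum_{j<e}m_jp^j$ in base $p$, the image of $\lambda_m$ is $\lambda_{b_{e-1}}\otimes\cdots\otimes\lambda_{b_0}$. Here $b_j=m_j$ if $\lfloor m/p^{j+1}\rfloor$ is even, and $b_j=p-1-m_j$ otherwise.
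\end{theorem}

\subsection{Depth and steps}
\begin{definition}
Fix $e$. The \emph{depth} of $m=\sum_{j<e}m_jp^j$ is
$$\dep(m)=\min_{0\leq j<e}\ \min\{m_j,\,p-1-m_j\}.$$
A $k$-object \emph{has a step at $m$} if both $\delta_m$ and $\delta_{m+1}$ are direct summands of it. For $m=0$ this means that $\delta_1$ is a summand.
\end{definition}

\begin{lemma}\label{depth}
Let $0\leq m,m'<q$, and write $\lambda_m\lambda_{m'}=\sum c_l\lambda_l$. Then:
\begin{enumerate}
\item all $c_l$ are nonnegative;
\item $c_0>0$ if $m=m'$;
\item $c_l>0$ for some $l$ with $\dep(l)\geq\min\{r,\,\dep(m)+\dep(m')\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing a digit $b$ by $p-1-b$ does not change the depth. By Theorem \ref{tensor} we may therefore work in each tensor factor separately, and assume $e=1$. Parts (1) and (2) are then immediate from Proposition \ref{fusion}.

That proposition also gives $\lambda_{p-1}\lambda_b=\lambda_{p-1-b}$. So for (3) we may assume $m\leq m'\leq r$. The product is then $\lambda_{m'-m}+\cdots+\lambda_{m'+m}$, and we take $l=\min\{r,m+m'\}$.
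\end{proof}

\begin{lemma}\label{step}
Suppose that $W$ and $W'$ have steps at $m<q$ and $m'<q$, and that $\lambda_l$ occurs in $\lambda_m\lambda_{m'}$. Then $W\otimes W'$ has a step at $l$.
\end{lemma}
\begin{proof}
For $j\geq 1$, the coefficient of $\delta_j$ in $\lambda_m\lambda_{m'}=\sum c_i\lambda_i$ is $(-1)^{j-1}(c_{j-1}+c_j)$. By Lemma \ref{depth}(1) it is nonzero for $j=l+1$, and for $j=l$ if $l\geq1$. On the other hand, $\lambda_m\lambda_{m'}$ is a signed sum of the products $\delta_i\delta_{i'}$ with $i\in\{m,m+1\}$ and $i'\in\{m',m'+1\}$. So each such $\delta_j$ occurs in one of these products, and each product is a summand of $W\otimes W'$.
\end{proof}

\subsection{The $k$-objects of a diagonal form}
Let $g$ lie in the maximal ideal of $k[[y]]=k[[y_1,\ldots,y_s]]$, and let $J$ be an ideal primary to the maximal ideal. We write $W_e(g,J)$ for the $k$-object $k[[y]]/J^{[q]}$ with $T=g$. For disjoint sets of variables,
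\begin{equation}\label{mult}
W_e(g+g',J+J')=W_e(g,J)\otimes W_e(g',J').
\end{equation}

\begin{lemma}\label{examples}
Let $b,c\geq 2$ be prime to $p$.
\begin{enumerate}
\item $W_e(y^b,(y))$ has a step at $\lfloor q/b\rfloor$, which has depth at least $\lfloor p/b\rfloor$.
\item If $b$ is even, $W_e(y^b,(y^{b/2}))$ has a step at $(q-1)/2$, which has depth $r$.
\item If $\gcd(b,c)>1$, there is an ideal $J$ such that, for every $e$, the object $W_e(y^b+z^c,J)$ has a step at every $m<q$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $N=bm+i$ with $0<i<b$, then $k[y]/(y^N)$ with $T=y^b$ has class $(b-i)\delta_m+i\delta_{m+1}$. This gives the steps in (1) and (2). Every digit of $(q-1)/2$ equals $r$. Every digit of $\lfloor q/b\rfloor$ has the form $\lfloor pj/b\rfloor$ with $0<j<b$, and $p-1-\lfloor pj/b\rfloor=\lfloor p(b-j)/b\rfloor$. This gives the depths.

In (3) we can write $y^b+z^c=uv$ with $u,v$ coprime nonunits. Put $J=(u,v)$. The ring $k[[y,z]]$ is finite and free over $k[[u,v]]$. So our object is a sum of copies of $k[u,v]/(u^q,v^q)$ with $T=uv$. The monomial basis shows that the latter has class $\delta_q+2(\delta_1+\cdots+\delta_{q-1})$.
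\end{proof}

\begin{theorem}\label{blocks}
Let $g=y_1^{b_1}+\cdots+y_s^{b_s}$, with all $b_i\geq2$ prime to $p$. Put $\beta=r$ if some $b_i$ is even or two of the $b_i$ have a common factor. Otherwise put $\beta=\min\{r,\sum_i\lfloor p/b_i\rfloor\}$.
\begin{enumerate}
\item There is an ideal $J$ such that every $W_e(g,J)$ has a step at some $l<q$ with $\dep(l)\geq\beta$.
\item If two of the $b_i$ have a common factor, there is an ideal $J$ such that $\delta_1$ is a summand of every $W_e(g,J)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If there is an even exponent, or a pair with a common factor, treat one such by Lemma \ref{examples}(2) or (3). This gives a step of depth $r$. Treat every other variable by Lemma \ref{examples}(1). Now combine the factors in \eqref{mult} one at a time, using Lemmas \ref{depth}(3) and \ref{step}.

(2) By (1), the variables outside the pair give an object with a step at some $m<q$. If there are none, use the object $\delta_1$ and $m=0$. The pair gives an object with a step at the same $m$. By Lemmas \ref{depth}(2) and \ref{step}, the product has a step at $0$.
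\end{proof}

\section{Frobenius summands of a sum in disjoint variables}\label{sec:sum}
\subsection{From Jordan blocks to summands}
Let $f$ and $g$ lie in the maximal ideals of $S=k[[x]]$ and $k[[y]]$, where $x$ and $y$ are disjoint sets of variables. Put $R=k[[x,y]]/(f+g)$.

\begin{proposition}\label{reduce}
Suppose that $R$ has FFRT, and fix an ideal $J$ primary to the maximal ideal of $k[[y]]$. Consider the $S$-modules $F^e_*(S/f^l)$, for all pairs $(e,l)$ such that $\delta_l$ is a summand of $W_e(g,J)$. Together they have only finitely many indecomposable summands up to isomorphism.
\end{proposition}
\begin{proof}
The functor $M\mapsto M/JM$ is additive and takes finite $R$-modules to finite $S$-modules. By the Krull--Schmidt theorem, the $S$-modules $F^e_*R/JF^e_*R$ therefore have finitely many indecomposable summands in all. We have
$$F^e_*R/JF^e_*R=F^e_*\bigl((S\otimes_kW_e(g,J))/(f+T)\bigr).$$
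A block $\delta_l$ contributes the direct summand $F^e_*\bigl(S[T]/(T^l,f+T)\bigr)=F^e_*(S/f^l)$.
\end{proof}

\begin{corollary}\label{drop}
Let $g$ be as in Theorem \ref{blocks}(2). If $R$ has FFRT, then so does $S/(f)$.
\end{corollary}
\begin{proof}
Take $l=1$ in Proposition \ref{reduce}.
\end{proof}

\subsection{From summands to operators}
Let $B=\bigoplus_{i\geq0}B_i$ be a finitely generated graded $k$-algebra with $B_0=k$. We use the following comparison with the completion.

\begin{proposition}[\cite{AR}]\label{AR}
The completion of an indecomposable finite graded $B$-module is indecomposable. Two such modules with isomorphic completions are isomorphic up to a shift of the grading.
\end{proposition}

For a graded module $N$ and $0\leq j<q$, put $N^{(j)}=\bigoplus_iN_{j+qi}$. This is a graded $B$-module on which $b$ acts as $b^q$, and $F^e_*N=\bigoplus_jN^{(j)}$.

\begin{lemma}\label{negative}
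Let $N_1,N_2,\ldots$ be graded quotient rings of $B$, and let $x\in B$ be a homogeneous element of positive degree that is nilpotent in none of them. Suppose that the completions of the modules $F^e_*N_e$ have finitely many indecomposable summands in all. Then for large $e$ there is a nonzero homogeneous $B^q$-linear map $N_e\to N_e$ of negative degree.
\end{lemma}
\begin{proof}
The powers of $x$ show that at least $q/\deg x$ of the modules $N_e^{(j)}$ are nonzero. By Proposition \ref{AR}, for large $e$ there are $j\neq j'$ such that $N_e^{(j)}$ and $N_e^{(j')}$ have nonzero summands that are isomorphic up to shift. Extend the isomorphism and its inverse by zero. We get two endomorphisms of $N_e$ whose degrees are opposite and congruent to $\pm(j-j')$ modulo $q$. One of these degrees is negative.
\end{proof}

\section{Differential operators on the projective line}\label{sec:op}
\subsection{Zeros of functions of given degree}
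We say that $h:\ZZ\to k$ has \emph{degree $m$} if $h(n)=\sum_{j\leq m}c_j\binom nj$ with $c_m\neq0$. Let $U$ be the shift $(Uh)(n)=h(n+1)$. Then $(U-1)^mh=c_m$ and $(U-1)^{m+1}h=0$. If $m<q$, then $h$ has period $q$.

To count zeros we need Han's theorem. Let $d_1,d_2,d_3$ be positive integers. The syzygies of $v^{d_1},w^{d_2},(v-w)^{d_3}$ in $k[v,w]$ form a free module, with generators in degrees $s_1\leq s_2$ satisfying $s_1+s_2=d_1+d_2+d_3$.

\begin{theorem}[\cite{Han}; see also \cite{Mo}]\label{han}
Suppose that each $d_i$ is less than the sum of the other two, and that $s_2>s_1$. Then there are $j\geq0$ and integers $u_1,u_2,u_3$ with odd sum such that
$$s_2-s_1=p^j-\sum_{i=1}^3|d_i-p^ju_i|.$$
\end{theorem}

Under these triangle inequalities $s_2\geq d_i$ for all $i$. The Hilbert series then shows that the quotient of $k[v,w]$ by the three forms vanishes in degrees above $s_2-2$.

\begin{lemma}\label{zeros}
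Let $h$ have degree $m<q$.
\begin{enumerate}
\item $h$ does not vanish at $m+1$ consecutive terms of an arithmetic progression whose difference is prime to $p$.
\item Let $0\leq l<q$ and $0\leq\tau\leq 1/2$, with $\dep(l)\geq\tau(p-1)$. If $h(n)=h(l+n)=0$ for $0\leq n<d$, then $d\leq(1-\tau)m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $u>0$ be the difference. Since $U-1$ divides $U^u-1$, we have $(U^u-1)^{m+1}h=0$. So $m+1$ consecutive zeros would make $h$ vanish on the whole progression. The progression meets every class modulo $q$, and $h\neq0$.

(2) We may assume $d\geq1$. Put $l'=l+q$ and $I=(v^{l'},w^{l'},(v-w)^{m+1})$. On forms $P(v,w)$ of degree $l'+d-1$, consider the linear functional
$$P\longmapsto (P(U,1)h)(0).$$
It is nonzero, because $l'\geq q$. It kills the multiples of $w^{l'}$ and of $v^{l'}$ by the hypothesis on $h$. It also kills the multiples of $(v-w)^{m+1}$. Hence $k[v,w]/I$ is nonzero in degree $l'+d-1$, and $l'+d-1\leq s_2-2$. With $\Delta=s_2-s_1$ this reads
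$$d\leq (m+\Delta-1)/2.$$
So it is enough to prove $\Delta\leq1+(1-2\tau)m$.

Assume $\Delta>0$, and apply Theorem \ref{han} to $(l',l',m+1)$. If $u_1\neq u_2$, the first two terms of the sum would add up to at least $p^j$. So $u_1=u_2$, and $u_3$ is odd. It follows that $|m+1-p^ju_3|\geq p^j-m-1$. Put $\mu=\min\{p^j-1,m\}$, and let $\rho_j$ be the distance from $l'$ to $p^j\ZZ$. We obtain
$$\Delta\leq\mu+1-2\rho_j.$$
For $j\leq e$, the bound on the digits of $l$ gives $\rho_j\geq\tau(p^j-1)$. For $j>e$ we have $\rho_j\geq\rho_e\geq\tau(q-1)\geq\tau m$. In both cases $\rho_j\geq\tau\mu$. Therefore $\Delta\leq1+(1-2\tau)\mu\leq1+(1-2\tau)m$.
\end{proof}

\subsection{The order of vanishing of a symbol}
Let $K=k(t)$ be the function field of $\PP^1$, and let $\mathcal T\cong\OO(2)$ be the tangent bundle. Every nonzero $D\in\End_{K^q}(K)$ has a unique expression
$$D=\sum_{j\leq m}\gamma_j\partial^{(j)},\qquad \gamma_j\in K,\quad\gamma_m\neq0,\quad m<q,$$
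where $\partial^{(j)}t^n=\binom njt^{n-j}$. The integer $m$ is the \emph{order} of $D$. The \emph{symbol} $\gamma_m(\partial/\partial t)^{\otimes m}$ is a rational section of $\mathcal T^{\otimes m}$ that does not depend on the coordinate. Write its order of vanishing at a point $P$ as $m-d_P$. Then
\begin{equation}\label{degree}
\sum_{P\in\PP^1}(m-d_P)=2m.
\end{equation}

\begin{proposition}\label{local}
Let $v$ be the valuation of $K$ at $P$.
\begin{enumerate}
\item Let $a\geq1$ be prime to $p$, and let $i,\alpha\in\ZZ$. Suppose that for all $\phi\in K$ and $j\in\ZZ$,
$$i+a\,v(\phi)\geq qj\quad\Longrightarrow\quad i+\alpha+a\,v(D\phi)\geq qj.$$
Then $d_P\leq(m+\alpha)/a$. In particular, $d_P\leq m$ if $D$ preserves $\{v\geq0\}$.
\item Let $l$ and $\tau$ be as in Lemma \ref{zeros}(2). If $D$ preserves $\{v\geq0\}$ and $\{v\geq l\}$, then $d_P\leq(1-\tau)m$.
\end{enumerate}
\end{proposition}
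\begin{proof}
Choose the coordinate $t$ to vanish at $P$, and put $d=d_P$. Let $h(n)$ be the coefficient of $t^{n-d}$ in the Laurent expansion of $D(t^n)$. Then $h(n)=\sum_{j\leq m} c_j\binom nj$, where $c_j$ is the coefficient of $t^{j-d}$ in $\gamma_j$. Since $v(\gamma_m)=m-d$, the function $h$ has degree $m$.

In (1), suppose $i+an=qj+s$ with $0\leq s<ad-\alpha$. Then $i+\alpha+a(n-d)<qj$, so $h(n)=0$. Let $u>0$ be an inverse of $a$ modulo $q$. We have shown that $h(u(s-i))=0$ for $0\leq s<ad-\alpha$. Lemma \ref{zeros}(1) gives $ad-\alpha\leq m$.

In (2), we have $h(n)=h(l+n)=0$ for $0\leq n<d$, and Lemma \ref{zeros}(2) applies.
\end{proof}

\subsection{Operators of negative degree}
Let $a,b\geq2$ and $c\geq1$ be prime to $p$. Grade the normal domain
$$B=k[x,y,z]/(x^a+y^b+z^c)$$
by giving $x,y,z$ degrees proportional to $1/a,1/b,1/c$. For $c=1$ we have $B=k[x,y]$ and $z=-(x^a+y^b)$. Case (1) below is included for completeness; its consequence for FFRT is known \cite{SVdB,HO}.

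\begin{proposition}\label{noneg}
Let $D\in\End_{B^q}(B)$ be homogeneous of negative degree. Then $D=0$ in each of the following cases:
\begin{enumerate}
\item $1/a+1/b+1/c\leq1$;
\item $c=1$, and $D(z^lB)\subset z^lB$ for some $l<q$ with $\dep(l)\geq(p-1)(1/a+1/b)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose $D\neq0$. The ring $B$ has a finer grading by the abelian group generated by $\vec x,\vec y,\vec z$ with the relations $a\vec x=b\vec y=c\vec z$. The components of $D$ for this grading satisfy the same hypotheses. So we may assume that $D$ has the degree of a Laurent monomial $\mathbf n=x^{\alpha_1}y^{\alpha_2}z^{\alpha_3}$, with
$$\epsilon=\alpha_1/a+\alpha_2/b+\alpha_3/c<0.$$
Choose a monomial $\mathbf m$ with $D(\mathbf m)\neq0$. In case (2), take both $\mathbf m$ and $\mathbf n$ to involve only $x$ and $y$.

Extend $D$ to the fraction field of $B$, linearly over $q$-th powers. The quotients of homogeneous elements of equal degree form the field $K=k(t)$, where $t=x^a/y^b$. The formula
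$$D(\mathbf m\phi)=\mathbf m\mathbf n\,\overline D(\phi),\qquad\phi\in K,$$
therefore defines a nonzero $\overline D\in\End_{K^q}(K)$. Let $m$ be its order.

For every height one prime $\mathfrak p$ of $B$, the operator $D$ preserves $B_{\mathfrak p}$. It therefore preserves $\{v_{\mathfrak p}\geq q j\}$ for every $j\in\ZZ$. Take $\mathfrak p$ containing $x$. Since $B/(x)$ is reduced, $v_{\mathfrak p}(x)=1$, while $y$ and $z$ are units at $\mathfrak p$. So $v_{\mathfrak p}$ restricts on $K$ to $a$ times the valuation at $t=0$. Proposition \ref{local}(1), with $i=v_{\mathfrak p}(\mathbf m)$ and $\alpha=\alpha_1$, bounds $d_0$.

The same argument applies to $y$ at $t=\infty$, and to $z$ at $t=-1$, since $z^c/y^b=-(t+1)$. Thus
$$d_0\leq\frac{m+\alpha_1}{a},\qquad d_\infty\leq\frac{m+\alpha_2}{b},\qquad d_{-1}\leq\frac{m+\alpha_3}{c}.$$
The map $t$ from $\{xyz\neq0\}$ to $\PP^1\setminus\{0,\infty,-1\}$ is smooth and surjective. So $d_P\leq m$ at every other point. Now \eqref{degree} gives
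$$m\leq d_0+d_\infty+d_{-1}.$$

In case (1), the right side is at most $m(1/a+1/b+1/c)+\epsilon<m$, a contradiction.

In case (2), put $\tau=1/a+1/b$. Then $\tau\leq1/2$, since $\dep(l)\leq r$. At $t=-1$ the operator $\overline D$ preserves $\{v\geq0\}$ and $\{v\geq l\}$. So $d_{-1}\leq(1-\tau)m$ by Proposition \ref{local}(2). The right side is then at most $\tau m+\epsilon+(1-\tau)m<m$, again a contradiction.
\end{proof}

\begin{remark}
The constant in case (2) cannot be lowered. Let $\psi$ be the $B^q$-linear map that sends $(xy)^{q-1}$ to $1$ and the other monomials $x^iy^j$ with $i,j<q$ to $0$. Then $z^l\psi$ preserves $z^lB$, and it has negative degree whenever $l<(q-1)(1/a+1/b)$.
\end{remark}

\section{Del Pezzo surfaces}\label{sec:dP}
Let $X$ be a smooth del Pezzo surface of degree at most four, and let $H$ be an anticanonical divisor.

\begin{theorem}\label{dP}
The ring $\bigoplus_{i\geq0}H^0(X,\OO(iH))$ does not have FFRT.
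\end{theorem}

\subsection{A conic bundle}
Write $X$ as a blow-up of $\PP^2$ at $9-H^2$ points. Projection from the first point gives a conic bundle $\pi:X\to\PP^1$. The exceptional curve $\Sigma$ over that point is a section. There are $s=8-H^2\geq4$ singular fibres $E_i+E_i'$, lying over points $P_i$. Their components are $(-1)$-curves, which we label so that $\Sigma\cdot E_i=1$ and $\Sigma\cdot E_i'=0$. If $C$ is a fibre, then
$$H\sim2\Sigma+\sum_iE_i+(3-s)C.$$

Put $l=(q-1)/2$, and define
$$\mathcal E_e=F^e_*\OO((l+1)H),\qquad G=(l+1)H-q\Sigma,\qquad\mathcal V=\pi_*\OO(G).$$
Since $G\cdot C=1$, the bundle $\mathcal V$ has rank two. Let $V$ be its generic stalk, a vector space over the function field $K$ of $\PP^1$.

For a coherent sheaf $\mathcal M$ on $X$, let $\Phi(\mathcal M)$ be the generic stalk of $\pi_*(\mathcal M(-\Sigma))$. This is an additive functor. By the projection formula $\Phi(\mathcal E_e)=F^e_*V$, which has dimension $2q$ over $K$.

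\begin{lemma}\label{small}
There is a constant $c_X$, independent of $e$, such that the image of $\End(\mathcal E_e)$ in $\End_{K^q}(V)$ has dimension at most $c_Xq$ over $k$.
\end{lemma}
\begin{proof}
For $0\leq j<l$ we have $(G-jE_i)\cdot E_i=j-l<0$. So $E_i$ can be removed $l$ times without changing the direct image, and $\mathcal V=\pi_*\OO(G-l\sum E_i)$. Moreover,
$$G-l\sum_iE_i\sim H-\Sigma+l(3-s)C.$$
Hence the bundle $\mathcal W=\mathcal{E}nd(\mathcal V)$ does not depend on $e$.

Let $D$ lie in the image of $\End(\mathcal E_e)$. For every divisor $Z$ we have $\mathcal E_e(-\Sigma-Z)=F^e_*\OO(G-qZ)$. So $D$ preserves each lattice $\mathcal V_P\subset V$. At $P=P_i$ it also preserves the lattice $\Lambda=(\pi_*\OO(G-qE_i))_P$.

Fix $P=P_i$ and a local parameter $t$ there. For $0\leq j<l$ we have $(G-qE_i-jE_i')\cdot E_i'=j-l<0$. So $\Lambda$ is also the stalk of the direct image of the line bundle associated with
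$$G-qE_i-lE_i'=(G-lE_i)-E_i-l(E_i+E_i').$$
It follows that $t^{l+1}\mathcal V_P\subset\Lambda\subset t^l\mathcal V_P$. We can thus choose a basis $w_1,w_2$ of $\mathcal V_P$ and $\iota_1,\iota_2\in\{0,1\}$ such that the elements $t^{l+1-\iota_j}w_j$ form a basis of $\Lambda$. For $\phi\in K$,
$$\phi w_j\in\mathcal V_P\iff\iota_j+2v(\phi)\geq0,\qquad \phi w_j\in\Lambda\iff\iota_j+2v(\phi)\geq q.$$
The operator $D$ commutes with $t^q$. So each entry of its matrix in this basis satisfies the hypothesis of Proposition \ref{local}(1), with $a=2$ and $\alpha\leq1$.

Suppose that $D\neq0$ has order $m$. Its symbol is a nonzero rational section of $\mathcal W\otimes\mathcal T^{\otimes m}$. By Proposition \ref{local}(1), the symbol is regular everywhere, and at each $P_i$ it vanishes to order at least $m-\lfloor(m+1)/2\rfloor=\lfloor m/2\rfloor$. So it lies in a space isomorphic to
$$H^0\bigl(\PP^1,\mathcal W(2m-s\lfloor m/2\rfloor)\bigr).$$
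Since $s\geq4$, the twist is at most $2$. Filtering the image by the order $m=0,\ldots,q-1$ proves the lemma, with $c_X=h^0(\mathcal W(2))$.
\end{proof}

\subsection{Proof of Theorem \ref{dP}}
Suppose the ring has FFRT. The graded module $\bigoplus_iH^0(\mathcal E_e(iH))$ is a summand of its $e$-th Frobenius pushforward. By Proposition \ref{AR}, every $\mathcal E_e$ is a direct sum of bundles $\mathcal M(jH)$, with $\mathcal M$ in a fixed finite set of nonzero vector bundles.

We have $H^0(\mathcal E_e(-H))=0$, since $l+1<q$. We also have $H^2(\mathcal E_e)=0$ by Serre duality. These two vanishings bound $j$ from above and from below. So all the $\mathcal E_e$ are direct sums of bundles from one finite set.

Since $\dim_K\Phi(\mathcal E_e)=2q$, some bundle $\mathcal M$ in this set with $\Phi(\mathcal M)\neq0$ occurs in $\mathcal E_e$ with multiplicity $N\geq\eta q$, where $\eta>0$ is independent of $e$. The algebra of $N\times N$ matrices over $k$ embeds in $\End(\mathcal E_e)$ and acts faithfully on $\Phi(\mathcal M)^{\oplus N}$. Lemma \ref{small} gives $\eta^2q^2\leq c_Xq$, which is false for large $e$. \qed

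\section{Proof of the main theorem}\label{sec:main}
Simple vectors give rings with FFRT, as recalled in the introduction. Let $\mathbf a$ be a vector that is not simple and satisfies the hypotheses of Theorem \ref{main}. We show that $R_{\mathbf a}$ does not have FFRT. Put $\sigma=1/a_1+1/a_2$.

\subsection{The case $n=3$}\label{three}
Here $1/a_1+1/a_2+1/a_3\leq1$. Let $B$ be the graded ring with completion $R_{\mathbf a}$. If $R_{\mathbf a}$ had FFRT, Lemma \ref{negative} with $N_e=B$ would give a nonzero operator of negative degree. This contradicts Proposition \ref{noneg}(1).

\subsection{The case $n\geq4$ and $\sigma\leq1/2$}
Put $f=x_1^{a_1}+x_2^{a_2}$ and $g=\sum_{i\geq3}x_i^{a_i}$. Let $\beta$ be the number attached to $g$ in Theorem \ref{blocks}. We claim that
$$\beta\geq(p-1)\sigma.$$
This is clear if $\beta=r$. Otherwise $a_3,\ldots,a_n$ are odd and pairwise coprime. Then $a_3\geq a_4+2$, and $p>a_3a_4$ by hypothesis. Since $a_1\geq a_2\geq a_3$,
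$$\frac1{a_3}+\frac1{a_4}-\sigma\geq\frac1{a_4}-\frac1{a_3}\geq\frac2{a_3a_4}\geq\frac2{p-1}.$$
Consequently
$$\beta\geq\Bigl\lfloor\frac p{a_3}\Bigr\rfloor+\Bigl\lfloor\frac p{a_4}\Bigr\rfloor\geq(p-1)\Bigl(\frac1{a_3}+\frac1{a_4}\Bigr)-2\geq(p-1)\sigma,$$
which proves the claim.

By Theorem \ref{blocks}(1), there is an ideal $J$ such that each $W_e(g,J)$ has a summand $\delta_{l_e}$ with $0<l_e<q$ and $\dep(l_e)\geq(p-1)\sigma$. Suppose $R_{\mathbf a}$ has FFRT. By Proposition \ref{reduce}, we may apply Lemma \ref{negative} to $B=k[x_1,x_2]$, $N_e=B/(f^{l_e})$ and $x=x_1$. For large $e$ it gives a nonzero $B^q$-linear endomorphism of $N_e$ of negative degree.

Since $B$ is a free graded $B^q$-module, this endomorphism lifts to a homogeneous $D\in\End_{B^q}(B)$. The lift is nonzero, has negative degree, and preserves $f^{l_e}B$. This contradicts Proposition \ref{noneg}(2).

\subsection{The case $n\geq4$ and $\sigma>1/2$}
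Since $\mathbf a$ is not simple, we have $a_1\in\{3,4,5\}$ and $a_2=a_3=3$. The remaining exponents lie in $\{2,3\}$. By Subsection \ref{three}, the ring $R_{(a_1,3,3)}$ does not have FFRT. If two of $a_4,\ldots,a_n$ are equal, Corollary \ref{drop} shows that $R_{\mathbf a}$ does not have FFRT either.

Otherwise $(a_4,\ldots,a_n)$ is $(2)$, $(3)$ or $(3,2)$. This leaves nine vectors, and seven of them form $\mathcal X$. For $\mathbf a=(4,3,3,3,2)$, apply Corollary \ref{drop} with $g=x_1^4+x_5^2$, and use that $R_{(3,3,3)}$ does not have FFRT. For $\mathbf a=(3,3,3,3)$, the ring is the completed anticanonical ring of a smooth cubic surface, and Theorem \ref{dP} applies. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{AK} K.~Alhazmy and M.~Katzman, \emph{FFRT properties of hypersurfaces and their $F$-signature}, J. Algebra Appl. 18 (2019).
\bibitem{AR} M.~Auslander and I.~Reiten, \emph{Cohen--Macaulay modules for graded Cohen--Macaulay rings and their completions}, in Commutative Algebra (Berkeley, 1987), MSRI Publ. 15, Springer, 1989.
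\bibitem{BGG} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, \emph{Differential operators on a cubic cone}, Uspekhi Mat. Nauk 27 (1972).
\bibitem{GK} G.-M. Greuel and H.~Kr\"oning, \emph{Simple singularities in positive characteristic}, Math. Z. 203 (1990).
\bibitem{Han} C.~Han, \emph{The Hilbert--Kunz function of a diagonal hypersurface}, Ph.D. thesis, Brandeis University, 1991.
\bibitem{HM} C.~Han and P.~Monsky, \emph{Some surprising Hilbert--Kunz functions}, Math. Z. 214 (1993), 119--135.
\bibitem{Ha} N.~Hara, \emph{Looking out for Frobenius summands on a blown-up surface of $\PP^2$}, Illinois J. Math. 59 (2015).
\bibitem{HO} N.~Hara and R.~Ohkawa, \emph{The FFRT property of two-dimensional normal graded rings and orbifold curves}, Adv. Math. 370 (2020).
\bibitem{HLS} A.~H\"oring, J.~Liu and F.~Shao, \emph{Examples of Fano manifolds with non-pseudoeffective tangent bundle}, J. London Math. Soc. 106 (2022).
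\bibitem{Kn} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).
\bibitem{Ma1} D.~Mallory, \emph{Finite $F$-representation type for homogeneous coordinate rings of non-Fano varieties}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).
\bibitem{Ma2} D.~Mallory, \emph{Homogeneous coordinate rings as direct summands of regular rings}, Illinois J. Math. 68 (2024).
\bibitem{Meng} C.~Meng, \emph{Hilbert--Kunz multiplicity of quadrics decreases}, arXiv:2606.04346.
\bibitem{Mo} P.~Monsky, \emph{Mason's theorem and syzygy gaps}, J. Algebra 303 (2006).
\bibitem{MT} P.~Monsky and P.~Teixeira, \emph{$p$-fractals and power series II}, J. Algebra 304 (2006), 237--255.
\bibitem{Sh} T.~Shibuta, \emph{One-dimensional rings of finite $F$-representation type}, J. Algebra 332 (2011).
\bibitem{SS} A.~K. Singh and I.~Swanson, \emph{Associated primes of local cohomology modules and of Frobenius powers}, Int. Math. Res. Not. (2004).
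\bibitem{SVdB} K.~E. Smith and M.~Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. 75 (1997).
\bibitem{TT} S.~Takagi and R.~Takahashi, \emph{$D$-modules over rings with finite $F$-representation type}, Math. Res. Lett. 15 (2008).
\bibitem{Tr} H.~L. Truong, \emph{Monsky's nodal cubic and the arithmetic of Frobenius invariants}, arXiv:2611.30790.
\bibitem{Yao} Y.~Yao, \emph{Modules with finite $F$-representation type}, J. London Math. Soc. 72 (2005).
\end{thebibliography}
\end{document}
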